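\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\re}{\upharpoonright}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\dddd}{\mathfrak{d}}

\begin{document}

\title{The size of Baire countable dense homogeneous spaces and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill asked whether a crowded Baire countable dense homogeneous space can have size less than $\cccc$. We prove in $\ZFC$ that this is impossible unless $\dddd=\cccc$. We then show that it is consistent, with $\cccc$ arbitrarily large, that for every uncountable $\kappa\leq\cccc$ there is a dense subgroup of $2^\omega$ of size $\kappa$ whose finite powers are all Baire and countable dense homogeneous. In particular, a conjecture of Agostini, Medini and Zdomskyy is not provable in $\ZFC$.
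\end{abstract}

\keywords{Countable dense homogeneous, Baire space, topological group, dominating number, almost disjoint family, forcing.}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout this article, spaces are separable and metrizable, groups are topological groups, and finite sets count as countable. For forcing we follow \cite{kunen}, and for cardinal invariants we follow \cite{blass}. A space $X$ is \emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$.

The classical crowded $\CDH$ spaces are Polish, so they have size $\cccc$. Farah, Hru\v{s}\'ak and Mart\'inez Ranero \cite{farah} constructed one of size $\omega_1$ in $\ZFC$. Their example is meager, and the sizes of meager $\CDH$ spaces are now known. Such a space is a $\lambda$-set by a theorem of Fitzpatrick and Zhou \cite[Theorem 3.4]{fitzpatrick_zhou}, and Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite[Section 4]{hhvm} showed that every uncountable $\lambda$-set has the same size as some meager $\CDH$ space. For Baire spaces they left the following problem open \cite[Question 4.7]{hhvm}. See \cite{survey} for a survey of the area.

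\begin{question}[Hern\'andez-Guti\'errez, Hru\v{s}\'ak, van Mill]\label{question_main}
Can there consistently be a crowded Baire $\CDH$ space $X$ with $|X|<\cccc$?
\end{question}

Agostini, Medini and Zdomskyy \cite{amz} constructed a meager $\CDH$ group of size $\bbbb$, and then returned to Question \ref{question_main}. They proposed the following statement \cite[Conjecture 4.2]{amz}, which would give a negative answer for groups.

\begin{conjecture}[Agostini, Medini, Zdomskyy]\label{conjecture_amz}
The Cantor set embeds in every crowded Baire $\CDH$ group.
\end{conjecture}

We prove two results. The first is a theorem of $\ZFC$: \emph{if $\dddd<\cccc$, then every crowded Baire $\CDH$ space has size $\cccc$} (see Corollary \ref{corollary_zfc}). A space as in Question \ref{question_main} obviously requires $\mathsf{non}(\mathcal{M})<\cccc$, and the only further obstruction that we know of in the literature is that there is none in the Cohen model \cite[Theorem 4.4]{hhvm}. Our result applies, for instance, to the Sacks and random models.

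The second result answers Question \ref{question_main} in the affirmative, for groups and for all cardinalities at once: \emph{consistently, $\cccc$ is as large as desired, and for every uncountable $\kappa\leq\cccc$ there is a dense subgroup of $2^\omega$ of size $\kappa$ all of whose finite powers are Baire and $\CDH$} (see Corollary \ref{corollary_main}). Conjecture \ref{conjecture_amz} fails in this model.

The forcing has several ancestors. Baldwin and Beaudoin \cite{baldwin_beaudoin} used finite approximations to homeomorphisms of $2^\omega$ to build a $\CDH$ Bernstein set. Allowing each point only countably many images, in order to get the countable chain condition, is an idea of Baumgartner \cite{baumgartner}. The closest work is that of Shelah \cite{shelah}, who obtained a model of $\mathsf{non}(\mathcal{M})=\omega_1<\cccc$ in which all everywhere non-meager sets of reals of size $\omega_1$ are order-isomorphic, and of Burke \cite{burke}, who refined it so that the isomorphism is entire and matches further prescribed dense sets. Although we have not seen this pointed out, Burke's theorem should yield examples of size $\omega_1$ when $\cccc=\omega_2$, and we claim no priority for that case. Those proofs use oracle-cc forcing, which is tied to $\cccc=\omega_2$. We use instead an almost disjoint family on $\omega_1$, which guarantees that the equations imposed by different homeomorphisms are eventually triangular.

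\section{Further notation and preliminaries}\label{section_preliminaries}

A \emph{crowded} space is a non-empty space without isolated points. A space is \emph{non-meager} if any countably many dense open subsets of it have a common point, and \emph{Baire} if every such intersection is dense. We will use the standard fact that a non-meager group is Baire. A \emph{$\lambda$-set} is a space whose countable subsets are all $\Gd$. We regard $2^n$, for $n\leq\omega$, as a group under coordinatewise addition modulo $2$.

Two countable dense subsets of $X$ have the same \emph{type} if some homeomorphism of $X$ maps one onto the other. We write $\tau(X)$ for the number of types. Thus $\tau(X)\leq\cccc$, and $X$ is $\CDH$ exactly when $\tau(X)=1$.

The cardinal $\dddd$ is the least size of a family $\mathcal{F}\subseteq\omega^\omega$ such that every member of $\omega^\omega$ is bounded, at every coordinate, by some member of $\mathcal{F}$. A family of uncountable subsets of $\omega_1$ is \emph{almost disjoint} if any two of its members have countable intersection.

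\section{A restriction in $\ZFC$}\label{section_zfc}

A $\CDH$ space has many homeomorphisms. The point of the next proof is that, once their moduli of continuity are bounded, they can be told apart by their values at a single point.

\begin{theorem}\label{theorem_zfc}
Let $X$ be a crowded non-meager space. Then
$$
\cccc=\dddd\cdot|X|\cdot\tau(X).
$$
\end{theorem}

\begin{proof}
Only the inequality $\leq$ needs a proof. Fix a compatible metric $\rho$, a base $\{U_n:n\in\omega\}$ of non-empty open sets, and a family $\mathcal{F}$ as in the definition of $\dddd$ with $|\mathcal{F}|=\dddd$. Each $U_n$ is infinite, so there is an injection $e:2^{<\omega}\longrightarrow X$ with $e(s)\in U_{|s|}$ for every $s$. For $r\in 2^\omega$, the set
$$
E_r=\{e(r\re n):n\in\omega\}
$$
is dense in $X$. For $f\in\mathcal{F}$ and $k\in\omega$, choose $\varepsilon_f(k)>0$ such that $\rho(e(s),e(t))\geq 2\varepsilon_f(k)$ whenever $s\neq t$ have length at most $f(k)$.

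Let $\mathcal{D}$ consist of one countable dense set of each type, and fix an injective enumeration $D=\{d^D_k:k\in\omega\}$ of each $D\in\mathcal{D}$. Since $X$ is crowded, every cofinite subset of $D$ is dense. Since $X$ is non-meager, for all $D\in\mathcal{D}$ and $g\in\mathcal{F}$ we can therefore pick
$$
x(D,g)\in\bigcap_{n\in\omega}\bigcup_{k\geq n}B\big(d^D_k,2^{-g(k)}\big).
$$

Given $r\in 2^\omega$, choose $D_r\in\mathcal{D}$ and a homeomorphism $h_r$ of $X$ with $h_r[D_r]=E_r$. Define the injection $\ell_r:\omega\longrightarrow\omega$ by $h_r(d^{D_r}_k)=e(r\re\ell_r(k))$. Choose $f_r\in\mathcal{F}$ with $\ell_r\leq f_r$. Then use the continuity of $h_r$ to choose $g_r\in\mathcal{F}$ such that
$$
h_r\big[B\big(d^{D_r}_k,2^{-g_r(k)}\big)\big]\subseteq B\big(h_r(d^{D_r}_k),\varepsilon_{f_r}(k)\big)
$$
for every $k$. Finally, set $y_r=h_r(x(D_r,g_r))$.

It suffices to show that $r\longmapsto(D_r,f_r,g_r,y_r)$ is injective. Suppose that $r$ and $r'$ are both sent to $(D,f,g,y)$. There are infinitely many $k$ such that $x(D,g)\in B(d^D_k,2^{-g(k)})$. For each of them, both $e(r\re\ell_r(k))$ and $e(r'\re\ell_{r'}(k))$ are at distance less than $\varepsilon_f(k)$ from $y$. As $\ell_r(k),\ell_{r'}(k)\leq f(k)$, it follows that $r\re\ell_r(k)=r'\re\ell_{r'}(k)$. Since $\ell_r$ is injective, $r=r'$.
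\end{proof}

\begin{corollary}\label{corollary_zfc}
Assume $\dddd<\cccc$. Then every crowded non-meager space of size less than $\cccc$ has $\cccc$ types of countable dense subsets. In particular, every crowded Baire $\CDH$ space has size $\cccc$.
\end{corollary}

Together with the results of \cite{fitzpatrick_zhou} and \cite{hhvm} on meager spaces quoted in Section \ref{section_introduction}, this determines all possible sizes when $\dddd<\cccc$.

\begin{corollary}\label{corollary_spectrum}
Assume $\dddd<\cccc$, and let $\omega_1\leq\kappa<\cccc$. Then the following conditions are equivalent:
\begin{itemize}
\item There is a crowded $\CDH$ space of size $\kappa$,
\item There is a $\lambda$-set of size $\kappa$.
\end{itemize}
\end{corollary}

\section{The forcing}\label{section_forcing}

In this section we fix an uncountable cardinal $\mu$ and an almost disjoint family $\{A_\xi:\xi<\mu\}$ of uncountable subsets of $\omega_1$, enumerated injectively. We describe a class of finite support iterations $(\PPP_\xi,\dot{\QQQ}_\xi:\xi<\mu)$. The first step adds generators for the groups, and every later step adds one homeomorphism. The set $A_\xi$ is reserved for step $\xi>0$, while $A_0$ will witness non-meagerness.

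\subsection*{Generators}
Set $I=\omega_1\times\mu$. The elements of $I$ are the \emph{generators}, and the \emph{height} of $(\beta,\eta)$ is $\beta$. For $J\subseteq I$ and $1\leq m<\omega$, set
$$
W(J,m)=([J]^{<\omega})^m.
$$
A generator \emph{occurs} in $w=(a_0,\ldots,a_{m-1})$ if it belongs to some $a_l$. Given $n\leq\omega$ and a family $\sigma=(\sigma_i:i\in J)$ of elements of $2^n$, define
$$
\sigma_w=\Big(\sum_{i\in a_0}\sigma_i,\ldots,\sum_{i\in a_{m-1}}\sigma_i\Big)\in(2^n)^m
$$
for $w\in W(J,m)$. Restrictions and extensions of tuples are taken coordinatewise.

Let $\QQQ_0$ be the poset of finite partial functions from $I\times\omega$ to $2$, and let $c=(c_i:i\in I)$ be the family of Cohen reals that it adds. By genericity, these reals are linearly independent, so $w\longmapsto c_w$ is injective on each $W(I,m)$. For every uncountable cardinal $\kappa\leq\mu$, let
$$
X_\kappa=\text{the subgroup of }2^\omega\text{ generated by }\{c_i:i\in\omega_1\times\kappa\}.
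$$
Then $X_\kappa$ is dense in $2^\omega$, and $X_\kappa^m=\{c_w:w\in W(\omega_1\times\kappa,m)\}$.

\subsection*{Templates}
At step $\xi>0$ we are given, in the ground model, an uncountable cardinal $\kappa_\xi\leq\mu$, a positive integer $m_\xi$ and a countably infinite $J_\xi\subseteq\omega_1\times\kappa_\xi$. Set
$$
W_\xi=W(\omega_1\times\kappa_\xi,m_\xi)\quad\text{and}\quad H_\xi=W(J_\xi,m_\xi).
$$
Still in the ground model, for all $w\in W_\xi\setminus H_\xi$, $\varepsilon\in 2$ and $k\in\omega$, choose
$$
u_\xi(w,\varepsilon,k)=(\{i_0\},\ldots,\{i_{m_\xi-1}\})\in W_\xi.
$$
We require $i_0,\ldots,i_{m_\xi-1}$ to be distinct and to have a common height. This height must belong to $A_\xi$, and exceed the heights of the generators that occur in $w$ or belong to $J_\xi$. We also require that no generator is used for two different triples $(w,\varepsilon,k)$. This is possible because $|W_\xi|=\kappa_\xi$ and $\omega_1\times\kappa_\xi$ has $\kappa_\xi$ elements of each height.

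A \emph{$\xi$-link} is a pair of the form $(w,u_\xi(w,0,k))$ or $(u_\xi(w,1,k),w)$. Its \emph{tail} is $w$, and its \emph{head} is the other coordinate. By the \emph{height} of the link we mean the common height of the generators in its head. Let $R_\xi$ consist of $H_\xi\times H_\xi$ together with all $\xi$-links. The following properties are immediate:
\begin{itemize}
\item[(R1)] Each element of $W_\xi$ is a coordinate of only countably many pairs in $R_\xi$,
\item[(R2)] The height of a $\xi$-link belongs to $A_\xi$, and exceeds the height of every generator in its tail,
\item[(R3)] The heads of distinct $\xi$-links have no generator in common.
\end{itemize}

\subsection*{The iterands}
At step $\xi>0$ we are also given $\PPP_\xi$-names for subsets $D_\xi$ and $E_\xi$ of $H_\xi$. In the extension by $\PPP_\xi$, let $\QQQ_\xi$ consist of all triples $(n,\pi,g)$, where $n\in\omega$, $\pi$ is a permutation of $(2^n)^{m_\xi}$, and $g\subseteq R_\xi$ is a finite injective function such that:
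\begin{itemize}
\item[(Q1)] $\pi(c_v\re n)=c_w\re n$ for every $(v,w)\in g$,
\item[(Q2)] $v\in D_\xi$ if and only if $w\in E_\xi$, for every $(v,w)\in g\cap(H_\xi\times H_\xi)$.
\end{itemize}
We set $(n',\pi',g')\leq(n,\pi,g)$ if $n'\geq n$, $g'\supseteq g$, and $\pi'$ \emph{refines} $\pi$, meaning that $\pi'(s)\re n=\pi(s\re n)$ for every $s$. In this case $(\pi')^{-1}$ also refines $\pi^{-1}$.

The following observation will be called \emph{raising the level}. Let $(n,\pi,g)$ be a condition, and let $n'\geq n$ be such that $v\longmapsto c_v\re n'$ is injective on $\mathsf{dom}(g)\cup\mathsf{ran}(g)$. All sufficiently large $n'$ have this property. Then there is $\pi'$ such that $(n',\pi',g)$ is a condition below $(n,\pi,g)$. Indeed, for each $s\in(2^n)^{m_\xi}$, the function $g$ prescribes a partial injection from the extensions of $s$ of length $n'$ to those of $\pi(s)$, and we complete each of these to a bijection. Notice that $\pi'$ can be chosen knowing only the finitely many restrictions $c_v\re n'$ involved.

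\begin{lemma}\label{lemma_homeomorphism}
Work in the extension by $\PPP_\xi$. Assume that the images of $D_\xi$, $H_\xi\setminus D_\xi$, $E_\xi$ and $H_\xi\setminus E_\xi$ under $w\longmapsto c_w$ are dense in $(2^\omega)^{m_\xi}$. Then $\QQQ_\xi$ adds a homeomorphism $h$ of $(2^\omega)^{m_\xi}$ that maps $X_{\kappa_\xi}^{m_\xi}$ onto itself, and maps $\{c_w:w\in D_\xi\}$ onto $\{c_w:w\in E_\xi\}$.
\end{lemma}

\begin{proof}
Let $K$ be a generic filter. Raising the level shows that $K$ contains triples with arbitrarily large $n$. So there is a unique homeomorphism $h$ such that $h(x)\re n=\pi(x\re n)$ for all $x$ and all $(n,\pi,g)\in K$. Let $g^\ast$ be the union of the third coordinates of the members of $K$. By (Q1), we have $h(c_v)=c_w$ whenever $(v,w)\in g^\ast$. By (Q2), and because links have no coordinate in $H_\xi$, it only remains to show that the domain and the range of $g^\ast$ are $W_\xi$.

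Fix a condition $(n,\pi,g)$ and $v\in W_\xi\setminus\mathsf{dom}(g)$. By raising the level, assume that $c_v\re n\neq c_{v'}\re n$ for all $v'\in\mathsf{dom}(g)$. Set
$$
C=\begin{cases}
E_\xi & \text{if }v\in D_\xi,\\
H_\xi\setminus E_\xi & \text{if }v\in H_\xi\setminus D_\xi,\\
\{u_\xi(v,0,k):k\in\omega\} & \text{if }v\notin H_\xi.
\end{cases}
$$
Then $\{c_w:w\in C\}$ is dense. In the third case this holds by the genericity of $c$, since $C$ is an infinite ground model set of tuples with disjoint sets of generators. Pick $w\in C$ with $c_w\re n=\pi(c_v\re n)$. As $\pi$ is injective, $w\notin\mathsf{ran}(g)$. Hence $(n,\pi,g\cup\{(v,w)\})$ is a condition. The argument for the range is symmetric.
\end{proof}

\subsection*{Explicit conditions}
Let $1\leq\delta\leq\mu$. We call $p\in\PPP_\delta$ \emph{explicit} if there are an integer $n^p\geq 1$, finite sets $F^p\subseteq I$ and $S^p\subseteq\delta\setminus\{0\}$, and a family $\sigma^p=(\sigma^p_i:i\in F^p)$ of elements of $2^{n^p}$ such that:
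\begin{itemize}
\item $p(0)$ has domain $F^p\times n^p$, and $p(0)(i,k)=\sigma^p_i(k)$,
\item For $\xi\in S^p$, $p(\xi)$ is the canonical name of a triple $(n^p,\pi^p_\xi,g^p_\xi)$, and every generator that occurs in $g^p_\xi$ belongs to $F^p$,
\item $p$ is trivial at all other coordinates.
\end{itemize}
By (Q1), an explicit condition satisfies $\pi^p_\xi(\sigma^p_v)=\sigma^p_w$ for all $\xi\in S^p$ and $(v,w)\in g^p_\xi$.

\begin{lemma}\label{lemma_explicit}
Every $p\in\PPP_\delta$ has an explicit extension $q$. Moreover, $n^q$ can be made arbitrarily large, and $F^q$ can be made to include any given finite subset of $I$.
\end{lemma}

\begin{proof}
By induction on the maximum of the support, $p$ has an extension whose non-trivial coordinates are all canonical names of ground model objects. To see this, decide the last coordinate, and apply the inductive hypothesis to the part before it. Let $F$ be a finite set that includes the given one and all generators mentioned by this extension. For a sufficiently large $n$, extend coordinate $0$ to a family $(\sigma_i:i\in F)$ of linearly independent elements of $2^n$. Now raise the level of all other non-trivial coordinates to $n$. The functions $g$ do not change, so (Q2) is still forced at every coordinate.
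\end{proof}

\section{The main result}\label{section_main}

We keep the notation of Section \ref{section_forcing}. The next lemma gives both the chain condition and the Baire property. It is the only place where almost disjointness is used.

\begin{lemma}\label{lemma_amalgamation}
Let $1\leq\delta\leq\mu$. Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ that contains $\PPP_\delta$, the sequence $(A_\xi:\xi<\mu)$, and the sequence of data used to define $\PPP_\delta$. Let $p\in\PPP_\delta$ be explicit, and let $T\subseteq F^p$ consist of generators with heights in $A_0\setminus M$. Then there is an explicit $\bar{p}\in M$ with the following property.

If $q\in M$ is explicit, $q\leq\bar{p}$, and $t_i\in 2^{n^q}$ extends $\sigma^p_i$ for each $i\in T$, then some $r\leq p,q$ forces that $t_i\subseteq\dot{c}_i$ for every $i\in T$.
\end{lemma}

\begin{proof}
Set $\gamma=M\cap\omega_1$, $S=S^p\cap M$, and
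$$
L=\{i\in F^p:i\text{ has height less than }\gamma\}.
$$
Observe that $F^p\cap M\subseteq L$. For $\xi\in S$, call a pair in $g^p_\xi$ \emph{low} if all of its generators belong to $L$, and \emph{high} otherwise. Since $J_\xi$ is a countable element of $M$, it is a subset of $M$. Together with (R2), this shows that the high pairs of $g^p_\xi$ are precisely its $\xi$-links of height at least $\gamma$.

By elementarity, there are an explicit $\bar{p}\in M$ with $n^{\bar{p}}=n^p$ and $S\subseteq S^{\bar{p}}$, and an injection $j:L\longrightarrow F^{\bar{p}}$, such that:
\begin{enumerate}
\item $j(i)=i$ for every $i\in L\cap M$,
\item $\sigma^{\bar{p}}_{j(i)}=\sigma^p_i$ for every $i\in L$,
\item $\pi^{\bar{p}}_\xi=\pi^p_\xi$ for every $\xi\in S$,
\item $(jv,jw)\in g^{\bar{p}}_\xi$ for every $\xi\in S$ and every low $(v,w)\in g^p_\xi$.
\end{enumerate}
Here $jv$ is obtained from $v$ by replacing each generator $i$ with $j(i)$. In fact, once $L$ is enumerated, these requirements form a statement about $\bar{p}$ and the finite sequence of values of $j$. Its parameters are finitely many elements of $M$, and it is satisfied by $p$ and the identity.

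Let $q$ and $(t_i:i\in T)$ be as in the statement, and set $n=n^q$. Then $F^q\subseteq M$ and $S^q\subseteq M$, so $S^p\cap S^q=S$. Also, $\pi^q_\xi$ refines $\pi^p_\xi$ for every $\xi\in S$ by $(3)$.

\smallskip
\noindent\textbf{Claim 1.} There is a family $(\sigma_i:i\in F^p\cup F^q)$ of elements of $2^n$ such that $\sigma_i=\sigma^q_i$ for $i\in F^q$, $\sigma_i\supseteq\sigma^p_i$ for $i\in F^p$, $\sigma_i=t_i$ for $i\in T$, and
\begin{equation}\tag{$\ast$}
\pi^q_\xi(\sigma_v)=\sigma_w\quad\text{for all }\xi\in S\text{ and }(v,w)\in g^p_\xi.
\end{equation}

\noindent\textit{Proof.} Set $\sigma_i=\sigma^q_i$ for $i\in F^q$, and $\sigma_i=\sigma^q_{j(i)}$ for $i\in L$. These definitions agree on $L\cap F^q$ by $(1)$, and $\sigma_i\supseteq\sigma^p_i$ for $i\in L$ by $(2)$. If $(v,w)\in g^p_\xi$ is low, then $\sigma_v=\sigma^q_{jv}$ and $\sigma_w=\sigma^q_{jw}$. So $(\ast)$ holds for low pairs by $(4)$.

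The generators that remain are those of $F^p\setminus L$. If $\xi$ and $\eta$ are distinct elements of $S\cup\{0\}$, then $A_\xi\cap A_\eta$ is a countable element of $M$, hence a subset of $\gamma$. By (R2) and (R3), it follows that each $i\in F^p\setminus L$ occurs in the head of at most one high pair, counted over all $\xi\in S$ together. For the same reason, no element of $T$ occurs in such a head.

Set $\sigma_i=t_i$ for $i\in T$. For every other $i\in F^p\setminus L$ that occurs in no such head, let $\sigma_i\in 2^n$ be any extension of $\sigma^p_i$. Now go through the high pairs in order of height. Suppose that the current one belongs to $g^p_\xi$, and has head $u$ and tail $w$. By (R2), the value $\sigma_w$ is already defined, and it extends $\sigma^p_w$. The tuple $u$ lists distinct generators that have no value yet. Give them values by setting
$$
\sigma_u=\begin{cases}
\pi^q_\xi(\sigma_w) & \text{if the pair is }(w,u),\\
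(\pi^q_\xi)^{-1}(\sigma_w) & \text{if the pair is }(u,w).
\end{cases}
$$
This ensures $(\ast)$ for the current pair. Since $\pi^q_\xi$ refines $\pi^p_\xi$, we also have that $\sigma_u$ extends $\sigma^p_u$. $\blacksquare$

\smallskip
\noindent\textbf{Claim 2.} For every $\xi\in S$, the relation $g^p_\xi\cup g^q_\xi$ is an injective function.

\noindent\textit{Proof.} Suppose that $(v,w)\in g^p_\xi$ shares a coordinate with a pair in $g^q_\xi$. Then one of $v$ and $w$ belongs to $M$. Since $R_\xi\in M$, both of them do by (R1). Hence $(v,w)$ is low and fixed by $j$, so $(v,w)\in g^{\bar{p}}_\xi\subseteq g^q_\xi$. $\blacksquare$

\smallskip
Let $r(0)$ be given by $\sigma$. For $\xi>0$, set
$$
r(\xi)=\begin{cases}
\text{the canonical name of }(n,\pi^q_\xi,g^p_\xi\cup g^q_\xi) & \text{if }\xi\in S,\\
p(\xi) & \text{if }\xi\in S^p\setminus S,\\
q(\xi) & \text{otherwise}.
\end{cases}
$$
We check by induction on $\xi\leq\delta$ that $r\re\xi$ is a condition below $p\re\xi$ and $q\re\xi$. Only the coordinates $\xi\in S$ need attention. The third component of $r(\xi)$ is an injective function by Claim 2, and $r(0)$ forces (Q1) by Claim 1. Each instance of (Q2) is forced by $p\re\xi$ or by $q\re\xi$, hence by $r\re\xi$. So $r(\xi)$ is forced to be a condition, and it clearly extends $p(\xi)$ and $q(\xi)$. Therefore $r$ is as required.
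\end{proof}

\begin{lemma}\label{lemma_ccc}
Every $\PPP_\delta$ is ccc.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be a maximal antichain, and take $M$ as in Lemma \ref{lemma_amalgamation} with $\mathcal{A}\in M$. Given an explicit $p$, apply that lemma with $T=\varnothing$. By elementarity, there is an explicit $q\in M$ below both $\bar{p}$ and some member of $\mathcal{A}\cap M$. Then $p$ is compatible with that member. So $\mathcal{A}\cap M$ is predense, which means that $\mathcal{A}\subseteq M$.
\end{proof}

In the terminology of \cite{semi_cohen}, this argument shows that $\PPP_\delta$ is semi-Cohen.

\begin{lemma}\label{lemma_baire}
$\PPP_\mu$ forces that $X_\kappa^m$ is Baire for every uncountable cardinal $\kappa\leq\mu$ and every $m\geq 1$.
\end{lemma}

\begin{proof}
For $\beta\in A_0$, set $z_\beta=(c_{(\beta,0)},\ldots,c_{(\beta,m-1)})$. These points belong to $X_\kappa^m$. As $X_\kappa^m$ is a subgroup of $(2^\omega)^m$, it is enough to show that $\{z_\beta:\beta\in A_0\}$ is not meager in $(2^\omega)^m$.

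Let $\dot{N}_k$, for $k\in\omega$, be names for closed nowhere dense subsets of $(2^\omega)^m$. Take $M$ as in Lemma \ref{lemma_amalgamation} that contains these names, and fix $\beta\in A_0\setminus M$. We claim that $\dot{z}_\beta$ is forced to lie outside every $\dot{N}_k$.

Otherwise, some explicit $p$ forces $\dot{z}_\beta\in\dot{N}_k$ for some $k$. We can assume that $T=\{(\beta,l):l<m\}$ is included in $F^p$. Let $\bar{p}$ be given by Lemma \ref{lemma_amalgamation}. The tuple $s=(\sigma^p_{(\beta,l)}:l<m)$ is an element of $M$. So there are an explicit $q\in M$ below $\bar{p}$ and an extension $t\in(2^{n^q})^m$ of $s$ such that $q$ forces that no extension of $t$ belongs to $\dot{N}_k$. Lemma \ref{lemma_amalgamation} now yields $r\leq p,q$ forcing that $\dot{z}_\beta$ extends $t$. This is a contradiction.
\end{proof}

\begin{theorem}\label{theorem_main}
Assume that $\mu^\omega=\mu\geq\omega_1$ and that there is an almost disjoint family of $\mu$ uncountable subsets of $\omega_1$. Then some ccc poset forces that $\cccc=\mu$, and that for every uncountable cardinal $\kappa\leq\cccc$ there is a dense subgroup $X_\kappa$ of $2^\omega$ of size $\kappa$ such that $X_\kappa^m$ is Baire and $\CDH$ for every $m\geq 1$.
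\end{theorem}

\begin{proof}
However the data are chosen, each $\PPP_\delta$ is ccc and has a dense subset of size $\mu$, namely the explicit conditions. So there are at most $\mu^\omega=\mu$ tuples $(\kappa,m,J,\dot{D},\dot{E})$, where $\kappa$, $m$ and $J$ are as in Section \ref{section_forcing}, and $\dot{D}$ and $\dot{E}$ are nice $\PPP_\delta$-names for subsets of $W(J,m)$ built from explicit conditions. By the usual bookkeeping, arrange that for every $\delta<\mu$ each such tuple is used at some step $\xi\geq\delta$.

Work in the extension by $\PPP_\mu$. Cardinals are preserved, so $|X_\kappa|=\kappa$. Counting nice names gives $\cccc\leq\mu$, and the reals $c_i$ witness $\cccc\geq\mu$. Each $X_\kappa^m$ is Baire by Lemma \ref{lemma_baire}.

Let $D'$ and $E'$ be countable dense subsets of $X_\kappa^m$, and let $D,E\subseteq W(\omega_1\times\kappa,m)$ be their preimages under $w\longmapsto c_w$. By the ccc, there is a countable $J_0\subseteq\omega_1\times\kappa$ in the ground model such that $D\cup E\subseteq W(J_0,m)$. Choose a countably infinite $J_1\subseteq(\omega_1\times\kappa)\setminus J_0$ in the ground model, and set $J=J_0\cup J_1$. By the genericity of $c$, the image of $W(J,m)\setminus W(J_0,m)$ is dense in $(2^\omega)^m$.

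Since $\mu$ has uncountable cofinality, $D$ and $E$ have nice $\PPP_\delta$-names $\dot{D}$ and $\dot{E}$ for some $\delta<\mu$. The tuple $(\kappa,m,J,\dot{D},\dot{E})$ is used at some step $\xi\geq\delta$, and the hypotheses of Lemma \ref{lemma_homeomorphism} hold there. The homeomorphism added at that step restricts to a homeomorphism of $X_\kappa^m$ that maps $D'$ onto $E'$.
\end{proof}

\begin{corollary}\label{corollary_main}
Assume $\GCH$, and let $\mu$ be a cardinal of uncountable cofinality. Then there is a cofinality-preserving extension in which $\cccc=\mu$ and, for every uncountable cardinal $\kappa\leq\cccc$, some dense subgroup of $2^\omega$ of size $\kappa$ has all of its finite powers Baire and $\CDH$.
\end{corollary}

\begin{proof}
First add $\mu$ Cohen subsets of $\omega_1$ with countable conditions. This preserves cofinalities, $\CH$ and $\mu^\omega=\mu$, and it forces $2^{\omega_1}\geq\mu$. The tree $2^{<\omega_1}$ now has size $\omega_1$, and its cofinal branches form an almost disjoint family of size at least $\mu$. Apply Theorem \ref{theorem_main}.
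\end{proof}

For $\kappa<\cccc$, the group $X_\kappa$ is crowded and too small to contain a copy of $2^\omega$. So Question \ref{question_main} has an affirmative answer, and Conjecture \ref{conjecture_amz} consistently fails. These examples also cannot be improved from finite to infinite powers. Indeed, Hern\'andez-Guti\'errez \cite{double_arrow} proved that a crowded space $X$ contains a copy of $2^\omega$ whenever $X^\omega$ is $\CDH$.

\section{Two questions}\label{section_questions}

When $\mu>\omega_1$ is regular, the model of Theorem \ref{theorem_main} satisfies $\mathsf{non}(\mathcal{M})=\omega_1$ and $\mathsf{cov}(\mathcal{M})=\cccc$. The first equality follows from the proof of Lemma \ref{lemma_baire}. The second holds because a finite support iteration adds Cohen reals cofinally often. The Cohen model satisfies the same equalities and has no crowded Baire $\CDH$ space of size less than $\cccc$. So the existence of such a space is not decided by the values in Cicho\'n's diagram, although Corollary \ref{corollary_zfc} shows that these values can rule it out. We do not know whether $\dddd$ is the best invariant for that purpose.

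\begin{question}
Is it consistent that $\mathsf{cov}(\mathcal{M})<\cccc$ and there is a crowded Baire $\CDH$ space of size less than $\cccc$?
\end{question}

Finally, we have not tried to exclude any size.

\begin{question}
Is it consistent that there is a crowded Baire $\CDH$ space of size $\omega_1$ and none of size $\omega_2$?
\end{question}

\end{document}
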